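\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{The minimum number of cycles of a given length in dense hamiltonian graphs: Hilton's conjecture for every order, and the true order of the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilton conjectured that a hamiltonian graph with $n$ vertices and more than $\lfloor n^2/4\rfloor+1$ edges has at least $n-\ell+2$ cycles of length $\ell$ whenever $3\le \ell\le n$. Li, Xu and Zhou recently verified this for $n\ge 440$. We give a short proof for every $n$. We then determine the logarithm of the true minimum up to a constant factor: uniformly for $3\le \ell\le n-1$, the least possible number of cycles of length $\ell$ is $n^{\Theta(\ell(1-\ell/n)^{1/3})}$. In particular, the least possible number of cycles of length $n-1$, for which Hilton's bound is $3$, is $\exp(\Theta(n^{2/3}\log n))$.
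\end{abstract}

\section{Introduction}

A Hamilton cycle is a spanning cycle, and a graph that has one is called hamiltonian. Conditions that force one Hamilton cycle often force many. For example, $n$-vertex graphs of minimum degree at least $\frac n2$ are hamiltonian by Dirac's theorem~\cite{Dirac}, and they have $n^{(1-o(1))n}$ Hamilton cycles; see~\cite{CK}.

Such conditions also tend to make the graph pancyclic, meaning that each of $3,\dots,n$ occurs as a cycle length. Bondy~\cite{Bondy} showed that $K_{n/2,n/2}$ is the only hamiltonian graph with at least $\frac{n^2}{4}$ edges that is not pancyclic. H\"aggkvist, Faudree and Schelp~\cite{HFS} lowered this threshold for non-bipartite graphs, and Brandt~\cite{Brandt} extended their result to graphs that need not be hamiltonian.

Our subject is the number of cycles of each length just above Bondy's threshold. Write $e(G)$ for the number of edges of $G$ and $c_\ell(G)$ for the number of its cycles of length $\ell$. For hamiltonian graphs of order $n$ with
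\begin{equation}\label{eq1}
e(G)\ge \floor{\frac{n^2}{4}}+2,
\end{equation}
Sheehan~\cite{Sheehan} showed that $c_\ell(G)\ge 2$ for $3\le\ell\le n$. His 1977 paper also contains the following conjecture.

\begin{conjecture}[Hilton]\label{conj}
If an $n$-vertex hamiltonian graph $G$ satisfies \eqref{eq1} and $3\le \ell\le n$, then $c_\ell(G)\ge n-\ell+2$.
\end{conjecture}

The case $\ell=n$ is Sheehan's theorem, and the case $\ell=3$ is due to Erd\H{o}s~\cite{Erdos}. The strongest previous result is that of Li, Xu and Zhou~\cite{LXZ}, who proved the conjecture for $n\ge 440$. More precisely, they left open only the lengths $\ell=6,7,8,9,10$, with $n\ge 2\ell-1$ and $n\le 38,359,96,439,123$, respectively. Our first result removes the restriction on the order, by a proof that does not use their theorem.

\begin{theorem}\label{thm:hilton}
Conjecture~\ref{conj} holds for every $n$.
\end{theorem}

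Hilton's bound can be attained when $\ell=3$ or $\ell=n$; see~\cite{Sheehan,LXZ}. Our second result describes what happens in between. Let $\mu(n,\ell)$ be the minimum of $c_\ell(G)$ over all hamiltonian graphs of order $n$ satisfying \eqref{eq1}.

\begin{theorem}\label{thm:true}
There are absolute constants $a,A>0$ such that, for all integers $n$ and $\ell$ with $3\le \ell\le n-1$,
\[
n^{a\ell(1-\ell/n)^{1/3}}\le \mu(n,\ell)\le n^{A\ell(1-\ell/n)^{1/3}}.
\]
\end{theorem}

Thus $\log\mu(n,\ell)=\Theta(\ell\log n)$ for $\ell\le \frac n2$, while
\[
\log\mu(n,n-k)=\Theta\bigl(k^{1/3}n^{2/3}\log n\bigr)\qquad\text{for }1\le k\le \frac n2.
\]
So a graph in Hilton's conjecture may have only two Hamilton cycles, but it always has superpolynomially many cycles of length $n-1$, although not necessarily exponentially many.

The proof of Theorem~\ref{thm:hilton} starts from the idea of Li, Xu and Zhou~\cite{LXZ} of deleting an edge from every cycle of length $\ell$. They keep a Hamilton cycle intact. We keep an odd cycle instead, so that the remaining graph cannot be bipartite. The proof of Theorem~\ref{thm:true} uses Bondy's pairing of chords~\cite{Bondy} and P\'osa's rotations~\cite{Posa}, and its construction is a coarsened version of Sheehan's uniquely hamiltonian graph~\cite{Sheehan}. These problems are related to supersaturation. For fixed odd $\ell$ and large $n$, the minimum of $c_\ell(G)$ over all graphs satisfying \eqref{eq1} follows from work of Mubayi~\cite{Mubayi}; here $\ell$ may grow with $n$.

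\section{Preliminaries}

We consider finite simple graphs. The degree of $v$ in $G$ is $d_G(v)$, or simply $d(v)$, and the minimum degree is $\delta(G)$. An $\ell$-cycle is a cycle of length $\ell$. An \emph{arc} of a cycle $C$ is a path contained in $C$, possibly a single vertex. A \emph{chord} of a Hamilton cycle $C$ is an edge of the graph not in $C$. We write $C\triangle Z$ for the symmetric difference of the edge sets of $C$ and $Z$. Note that an $n$-vertex graph has at most $n^{2t}$ edge subsets of size at most $t$.

We use freely Mantel's theorem that more than $\frac{n^2}{4}$ edges force a triangle, and R\'edei's theorem that every tournament has a directed Hamilton path. The two extreme lengths are covered by the following results.

\begin{lemma}[Sheehan~\cite{Sheehan}, Erd\H{o}s~\cite{Erdos}]\label{lem:ends}
If an $n$-vertex hamiltonian graph $G$ satisfies \eqref{eq1}, then $c_n(G)\ge 2$ and $c_3(G)\ge n-1$.
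\end{lemma}

For Theorem~\ref{thm:hilton} we need three results on cycle lengths.

\begin{lemma}[Bondy~\cite{Bondy}]\label{lem:bondy}
An $n$-vertex hamiltonian graph with at least $\frac{n^2}{4}$ edges is pancyclic or is $K_{n/2,n/2}$.
\end{lemma}

\begin{lemma}[Brandt~\cite{Brandt}]\label{lem:brandt}
An $n$-vertex non-bipartite graph with at least $\lfloor (n-1)^2/4\rfloor+2$ edges has cycles of all lengths from $3$ to the length of its longest cycle.
\end{lemma}

\begin{lemma}[Erd\H{o}s, Gallai~\cite{EG}]\label{lem:EG}
For $\ell\ge3$, an $n$-vertex graph with more than $\frac{(\ell-1)(n-1)}{2}$ edges has a cycle of length at least $\ell$.
\end{lemma}

The other lemmas of this section are needed only for Theorem~\ref{thm:true}.

\begin{lemma}[K\H{o}v\'ari, S\'os, Tur\'an~\cite{KST}]\label{lem:KST}
For every $\beta>0$ there is an integer $B\ge4$ such that every bipartite graph with two parts of size $B$ and at least $\beta B^2$ edges contains $K_{4,4}$.
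\end{lemma}

\begin{lemma}[Ajtai, Chv\'atal, Newborn, Szemer\'edi~\cite{ACNS}]\label{lem:cross}
If a graph with $n$ vertices and $t\ge 4n$ edges is drawn with straight edges and with its vertices on a circle, then at least $\frac{t^3}{100n^2}$ pairs of edges cross.
\end{lemma}

The next lemma is essentially Bondy's argument~\cite{Bondy}. We include the proof because the number of chords matters to us.

\begin{lemma}\label{lem:two}
Let $C$ be a Hamilton cycle of an $n$-vertex graph $G$, and let $3\le\ell\le n-1$. If $d(u)+d(v)>n$ for some edge $uv$ of $C$, then some $\ell$-cycle contains exactly one or two chords of $C$. In particular, this holds if $e(G)>\frac{n^2}{4}$.
\end{lemma}

\begin{proof}
Write $C=p_1p_2\dots p_np_1$ with $p_1=u$ and $p_n=v$, and put $k=n-\ell$. Define a permutation $\pi$ of $\{2,\dots,n-1\}$ by $\pi(j)=j+\ell-3$ for $j\le k+2$, and $\pi(j)=j-k-1$ for $j\ge k+3$. Since $(d(u)-1)+(d(v)-1)>n-2$, there is a $j$ for which both $p_1p_j$ and $p_np_{\pi(j)}$ are edges. The required cycle is $p_1p_jp_{j+1}\dots p_{\pi(j)}p_np_1$ if $j\le k+2$, and $p_1p_jp_{j+1}\dots p_np_{\pi(j)}p_{\pi(j)-1}\dots p_1$ otherwise. The last assertion follows from
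\begin{equation}\label{eq:sum}
\sum_{uv\in E(C)}\bigl(d(u)+d(v)-n\bigr)=4e(G)-n^2.
\end{equation}
This proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:hilton}}

When $n\ge 2\ell-1$, we prove a stronger statement that does not require a Hamilton cycle.

\begin{theorem}\label{thm:short}
Let $\ell\ge4$ and $n\ge 2\ell-1$. Every graph $G$ of order $n$ satisfying \eqref{eq1} has $c_\ell(G)\ge 2\floor{\frac n2}-\ell+3$.
\end{theorem}

Both theorems rest on the following lemma. Note that $\lfloor n^2/4\rfloor-\lfloor (n-1)^2/4\rfloor=\lfloor n/2\rfloor$.

\begin{lemma}\label{lem:delete}
Let $G$ be a graph of order $n$ and let $\ell\ge4$. Suppose that (i) $G$ has an odd cycle longer than $\ell$, or (ii) $G$ has a triangle and $n\ge 2\ell-1$. Then
\[
c_\ell(G)\ge e(G)-\floor{\frac{(n-1)^2}{4}}-1.
\]
\end{lemma}

\begin{proof}
Let $R$ be the odd cycle in (i) or the triangle in (ii). Every $\ell$-cycle has an edge outside $R$. Delete one such edge from each $\ell$-cycle. The remaining graph $H$ has no $\ell$-cycle, and it is non-bipartite because it contains $R$.

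If the inequality fails, then $e(H)\ge\lfloor (n-1)^2/4\rfloor+2$, so all cycles of $H$ are shorter than $\ell$ by Lemma~\ref{lem:brandt}. In case (i), this contradicts the presence of $R$. In case (ii), Lemma~\ref{lem:EG} gives $e(H)\le\frac{(\ell-1)(n-1)}{2}\le\frac{(n-1)^2}{4}$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
If $n\ge8$ and equality holds in \eqref{eq1}, then the average degree is less than $\lfloor n/2\rfloor+1$. So there is a vertex of degree at most $\lfloor n/2\rfloor$, and deleting any such vertex leaves a graph of order $n-1$ satisfying \eqref{eq1}.

\begin{claim}\label{cl:edge}
In every graph of order at least $2\ell-1$ satisfying \eqref{eq1}, some edge lies on at least two $\ell$-cycles.
\end{claim}

\begin{proof}
By repeatedly deleting surplus edges and vertices as above, we reach a subgraph with $2\ell-1$ vertices and exactly $\ell(\ell-1)+2$ edges. It has a triangle, so it has at least $\ell$ cycles of length $\ell$ by Lemma~\ref{lem:delete}(ii). They cannot be pairwise edge-disjoint, as $\ell^2>\ell(\ell-1)+2$.
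\end{proof}

We use induction on $n$, and may assume that equality holds in \eqref{eq1}. If $n=2\ell-1$, delete the edge given by Claim~\ref{cl:edge}. The remaining graph has $\ell(\ell-1)+1>\frac{n^2}{4}$ edges, so it has a triangle, and Lemma~\ref{lem:delete}(ii) gives at least $\ell-1$ cycles of length $\ell$ in it. Hence $c_\ell(G)\ge\ell+1$, as required.

Let $n\ge2\ell$. If $n$ is odd, the desired bounds for $n$ and $n-1$ coincide, and we delete a vertex of minimum degree. So let $n=2m$. The induction hypothesis gives $2m-\ell+1$ cycles for order $2m-1$, and we must gain two more.

\medskip\noindent
{\bf Case 1.} $\delta(G)\le m-1$.

After deleting a vertex of minimum degree, we have at least one edge more than \eqref{eq1} requires. Delete also an edge given by Claim~\ref{cl:edge}, and apply the induction hypothesis.

\medskip\noindent
{\bf Case 2.} $\delta(G)=m$.

It suffices to find a vertex of degree $m$ on at least two $\ell$-cycles. Suppose first that $\ell=4$. At least $m(m-1)$ paths of length two start at any given vertex, and they have at most $2m-1$ different ends. So this vertex lies on at least $m(m-1)-(2m-1)\ge2$ cycles of length $4$.

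Now let $\ell\ge5$, and suppose that each vertex of degree $m$ lies on at most one $\ell$-cycle. The degree sum is $2m^2+4$, so the number $h$ of vertices of larger degree is at most $4$. Each $\ell$-cycle has at least $\ell-h\ge1$ vertices of degree $m$, and therefore $(\ell-h)c_\ell(G)\le 2m-h$. An $\ell$-cycle exists by Claim~\ref{cl:edge}, and deleting one of its vertices of degree $m$ shows that $c_\ell(G)\ge 2m-\ell+2$. Then
\[
(\ell-h)c_\ell(G)\ge(\ell-h)+c_\ell(G)-1\ge 2m-h+1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilton}]
By Lemma~\ref{lem:ends} and Theorem~\ref{thm:short}, we may assume that $4\le\ell<n\le2\ell-2$. By Lemma~\ref{lem:bondy}, $G$ is pancyclic. Unless $n$ is even and $\ell=n-1$, it has an odd cycle longer than $\ell$, and Lemma~\ref{lem:delete}(i) gives $c_\ell(G)\ge\lfloor n/2\rfloor+1\ge n-\ell+2$.

Finally, let $n=2m\ge6$ and $\ell=n-1$, and suppose that $c_\ell(G)\le2$. Fix a Hamilton cycle and delete one of its chords from each $\ell$-cycle. By Lemma~\ref{lem:bondy}, the remaining graph is $K_{m,m}$. Thus $G$ contains $K_{m,m}$ and an edge inside one part. Every vertex of the other part is then missed by some $(n-1)$-cycle. So $c_\ell(G)\ge m\ge3$, a contradiction.
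\end{proof}

\section{Proof of Theorem~\ref{thm:true}}

Put $\varepsilon=10^{-9}$ and $\gamma=10^{-7}$. In all lemmas of this section, $n$ exceeds a sufficiently large absolute constant. In Lemmas~\ref{lem:small}--\ref{lem:few}, $G$ is a hamiltonian graph of order $n$ with $e(G)>\frac{n^2}{4}$. We prove the lower bound for short, intermediate and long cycles in turn, and then give the construction.

\begin{lemma}\label{lem:small}
If $3\le\ell\le\frac{n}{240}$, then $c_\ell(G)\ge\left(\frac{n}{240}\right)^{\ell-2}$.
\end{lemma}

\begin{proof}
Choose an induced subgraph $H$ maximizing $e(H)-\frac15|V(H)|^2$, and let $p$ be its order. Comparing $H$ with $G$ gives $e(H)>\frac{p^2}{5}+\frac{n^2}{20}\ge\frac{p^2}{4}$. So $H$ has a triangle, and $p>\frac{2n}{5}$ because $e(H)\le\frac{p^2}{2}$. Maximality also gives $\delta(H)\ge\frac{2p-1}{5}$. By inclusion--exclusion, two vertices $x,y$ of the triangle have at least $\frac{p-3}{15}$ common neighbors in $H$.

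Let $W$ consist of $\lceil p/16\rceil$ of these common neighbors, and let $W'=V(H)\setminus(W\cup\{x,y\})$. Each vertex of $W$ has at least $\frac p3$ neighbors in $W'$. The bipartite graph between $W$ and $W'$ has at least $\frac{p^2}{48}$ edges, so it has a subgraph $F$ with $\delta(F)\ge\frac{p}{48}>\frac{n}{120}$. For $1\le t\le\ell$, greedy selection gives at least $(n/240)^t$ paths $w_1\dots w_t$ in $F$, counted as sequences, with $w_1\in W$. When $t$ is odd, we also have $w_t\in W$.

For odd $\ell$, the cycles $xw_1\dots w_{\ell-2}yx$ are distinct. For even $\ell$, each cycle $xw_1\dots w_{\ell-1}x$ arises at most twice. The bound follows in both cases.
\end{proof}

For intermediate lengths, we find a slightly longer cycle that meets many edges, and then shorten it in many ways.

\begin{lemma}\label{lem:heavy}
If $\frac{n}{240}\le L\le n-1$, then $G$ has an $L$-cycle $Z$ with $\sum_{z\in V(Z)}d(z)\ge\gamma n^2$.
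\end{lemma}

\begin{proof}
Let $C$ be a Hamilton cycle and let $b=\lfloor L/2\rfloor\ge\frac{n}{500}$. Call an arc of $C$ with $b$ vertices \emph{light} if its degree sum is less than $\gamma n^2$. Let $\Lambda$ be the set of vertices on light arcs. A minimal family of light arcs covering $\Lambda$ covers no vertex three times, so it has at most $\frac{2n}{b}\le1000$ members. Hence at most $10^{-4}n^2$ edges meet $\Lambda$. Obtain $G'$ from $G$ by deleting all chords of $C$ that meet $\Lambda$.

Consider the sum \eqref{eq:sum} for $G'$. If $\Lambda=\emptyset$, it is positive. Otherwise it exceeds $-4\cdot10^{-4}n^2$, while the edges of one light arc contribute $-(b-1)(n-4)<-10^{-3}n^2$. In either case some term is positive. By Lemma~\ref{lem:two}, $G'$ has an $L$-cycle $Z$ with one or two chords of $C$. Thus $Z$ contains an arc of $C$ with $b$ vertices that begins at an end of one of these chords. That end is not in $\Lambda$, so the arc is not light.
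\end{proof}

\begin{lemma}\label{lem:middle}
There is an absolute constant $a_1>0$ such that $c_\ell(G)\ge n^{a_1n}$ whenever $\frac{n}{240}\le\ell\le(1-\varepsilon)n$.
\end{lemma}

\begin{proof}
Take $B$ from Lemma~\ref{lem:KST} with $\beta=\frac\gamma2$, and put $\eta=\min\{\frac{\gamma}{20B^3},\frac\varepsilon2\}$. Let $t$ be the largest multiple of $(2B)!$ not exceeding $\eta n$. By Lemma~\ref{lem:heavy}, some $(\ell+t)$-cycle $Z$ meets at least $\frac{\gamma n^2}{2}$ edges.

Divide $Z$ into arcs with $B$ vertices, and $V(G)\setminus V(Z)$ into sets of size $B$, leaving fewer than $2B$ vertices unused. Call these arcs and sets \emph{blocks}. A pair of distinct blocks is \emph{admissible} if at least one of them is on $Z$ and no edge of $Z$ joins them. All but $O(n)$ of the edges meeting $Z$ run between the blocks of an admissible pair. The pairs joined by fewer than $\frac{\gamma B^2}{2}$ edges account for at most $\frac{\gamma n^2}{4}$ edges. So at least $\frac{\gamma n^2}{5B^2}$ admissible pairs are joined by at least $\frac{\gamma B^2}{2}$ edges.

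For each such pair $\{I,J\}$, with $I$ on $Z$, fix a copy of $K_{4,4}$ between $I$ and $J$. Let $x,x'$ be its first and last vertices along $I$. We define an operation on the cycle.
\begin{itemize}
\item If $J$ is not on $Z$, replace the vertices of $I$ strictly between $x$ and $x'$ by a fixed common neighbor of $x$ and $x'$ in $J$.
\item If $J$ is on $Z$, let $y,y'$ be the first and last vertices of the copy along $J$. Delete the vertices of $I$ strictly between $x,x'$ and those of $J$ strictly between $y,y'$. Two paths remain, and one of the matchings $\{xy,x'y'\}$, $\{xy',x'y\}$ joins them into a single cycle.
\end{itemize}
The operation shortens the cycle by an amount in $\{1,\dots,2B\}$ that depends only on the pair. It remains available after operations on other blocks.

At least $\frac{\gamma n^2}{10B^3}\ge2\eta n^2$ pairs shorten the cycle by the same amount $g$. Then $r=t/g$ is an integer with $\frac{\eta n}{4B}\le r\le\eta n$. Each pair shares a block with at most $n$ pairs. So the number of sets of $r$ disjoint pairs, each with amount $g$, is at least $(\eta n^2)^r/r!\ge n^r$. Each set yields an $\ell$-cycle, and the edges of this cycle outside $Z$ identify the set. Thus we may take $a_1=\frac{\eta}{4B}$.
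\end{proof}

We turn to long cycles. In the next three lemmas, let
\[
\ell=n-k,\qquad 1\le k\le\varepsilon n,\qquad s=k^{1/3}n^{2/3}.
\]
Then $n^{2/3}\le s\le10^{-3}n$ and $k\le10^{-6}s$.

Let $C=v_0v_1\dots v_{n-1}v_0$ be a Hamilton cycle, with indices modulo $n$. A \emph{switch} of $C$ is a $4$-cycle that alternates between edges and chords of $C$. It consists of two edges $v_iv_{i+1}$, $v_jv_{j+1}$ together with either the chords $v_iv_j$, $v_{i+1}v_{j+1}$ (type 1) or the chords $v_iv_{j+1}$, $v_{i+1}v_j$ (type 2). Each chord lies in at most four switches.

We use two standard exchanges, known in the study of the travelling salesman problem as the 2-opt and double-bridge moves. If $Q$ has type 1, then $C\triangle Q$ is a Hamilton cycle. If $Q,Q'$ have type 2 and their indices satisfy $i<i'<j<j'$, then $C\triangle Q\triangle Q'$ is the Hamilton cycle
\[
v_{j'+1}\dots v_i\;v_{j+1}\dots v_{j'}\;v_{i'+1}\dots v_j\;v_{i+1}\dots v_{i'}\;v_{j'+1}.
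\]
In both moves, each switch used is also a switch of the new cycle, with the roles of edges and chords interchanged.

\begin{lemma}\label{lem:many}
If every Hamilton cycle of $G$ has at least $s^2$ switches, then $c_\ell(G)\ge n^{s/20}$.
\end{lemma}

\begin{proof}
Fix a Hamilton cycle $C_0$, and let $\mathcal H_t$ be the set of Hamilton cycles with at most $4t$ edges outside $C_0$. We show that
\begin{equation}\label{eq:grow}
|\mathcal H_t|\ge\sqrt n\,|\mathcal H_{t-1}|\qquad\text{for }1\le t\le\frac s8.
\end{equation}

Let $C\in\mathcal H_{t-1}$. Call a switch of $C$ \emph{fresh} if it contains an edge common to $C$ and $C_0$. At most $\frac s2$ edges of $C$ are outside $C_0$, so at most $\frac{s^2}{4}$ switches are not fresh. Hence $C$ has at least $\frac{s^2}{3}$ fresh switches of one type. If this is type 1, they give at least $\frac{s^2}{3}$ moves from $C$ into $\mathcal H_t$. If it is type 2, regard these switches as the edges of a graph whose vertices are the $n$ edges of $C$, placed in order on a circle. Lemma~\ref{lem:cross} then gives at least $\frac{s^6}{2700n^2}$ moves from $C$ into $\mathcal H_t$, each using two fresh switches.

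Conversely, let $C'\in\mathcal H_t$. At most $\frac s2$ edges of $C_0$ are chords of $C'$, so at most $2s$ switches of $C'$ contain such a chord. Every fresh switch used in a move to $C'$ is among them. Thus $C'$ results from at most $2s$ of the above moves of the first kind, and at most $4s^2$ of the second kind.

The same type occurs for at least half of the cycles in $\mathcal H_{t-1}$. Double counting gives
\[
\frac{|\mathcal H_t|}{|\mathcal H_{t-1}|}\ge\min\left\{\frac{s}{12},\frac{s^4}{21600n^2}\right\}\ge\frac{n^{2/3}}{21600},
\]
which proves \eqref{eq:grow}. Consequently $c_n(G)\ge n^{s/17}$.

By Lemma~\ref{lem:two}, every Hamilton cycle $C$ has an associated $\ell$-cycle $Z$ with $|C\triangle Z|\le k+4\le5k$. A given $Z$ is associated with at most $n^{10k}$ cycles $C$. Hence $c_\ell(G)\ge n^{s/17-10k}\ge n^{s/20}$.
\end{proof}

When a Hamilton cycle has few switches, its chords define a digraph that nearly contains a spanning tournament. Directed paths in this digraph will give the cycles we need.

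\begin{lemma}\label{lem:few}
If some Hamilton cycle of $G$ has fewer than $s^2$ switches, then $c_\ell(G)\ge n^{s/180000}$.
\end{lemma}

\begin{proof}
Let $C=v_0\dots v_{n-1}v_0$ be such a cycle. Denote the predecessor and successor of $x$ on $C$ by $x^-$ and $x^+$. Write $x\to z$ if $z$ is adjacent to both $x^-$ and $x^+$, and put
\[
W_x=\{z: x\to z\text{ and }z\to x^+\}.
\]
A pair $\{x,z\}$ of distinct vertices is \emph{bad} if neither $x\to z$ nor $z\to x$.

\begin{claim}\label{cl:structure}
There are at most $12s^2$ bad pairs, and at least $\frac{n}{10}$ vertices $x$ have $|W_x|\ge\frac{n}{10}$.
\end{claim}

\begin{proof}
Give the cell $(i,j)\in\mathbb Z_n^2$ the value $1$ if $v_iv_j\in E(G)$, and $0$ otherwise. Consider the $2n^2$ pairs of cells $\{(i,j),(i+1,j\pm1)\}$. Call such a pair a \emph{defect} if its two values are equal. Let $N_0$ and $N_1$ count the defects with common value $0$ and $1$, respectively. Every cell lies in four of the pairs, so
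\[
N_1-N_0=8e(G)-2n^2>0.
\]
If $v_i$ and $v_j$ are at distance at least $4$ on $C$, then a defect $\{(i,j),(i+1,j\pm1)\}$ of value $1$ gives a switch, and each switch arises at most twice. Hence $N_1\le2s^2+14n\le3s^2$. It follows that there are at most $6s^2$ defects and that $e(G)\le\frac{n^2}{4}+s^2$.

Call $\{v_i,v_j\}$ \emph{regular} if the window $\{i-1,i,i+1\}\times\{j-1,j,j+1\}$ contains no defect. This condition is symmetric in $i$ and $j$. Each defect lies in four windows, so at most $12s^2$ pairs of distinct vertices are not regular. For a regular pair, the values alternate around the four cells
\[
(i-1,j),\quad(i,j+1),\quad(i+1,j),\quad(i,j-1).
\]
Thus $v_i\to v_j$ or $v_j\to v_i$, which proves the first assertion.

At least $\binom n2-\frac{n^2}{4}-13s^2\ge\frac{n^2}{5}$ regular pairs are non-edges. Let $\{x,z\}$ be one of them, with $x\to z$. The center of its window has value $0$, so all four corners have value $1$. In particular, $x^+$ is adjacent to $z^-$ and $z^+$, and hence $z\in W_x$. Therefore $\sum_x|W_x|\ge\frac{n^2}{5}$. Since $|W_x|\le n$, the second assertion follows.
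\end{proof}

Fix vertices $x_1,\dots,x_k$, pairwise at distance at least $4$ on $C$, with $|W_{x_i}|\ge\frac{n}{10}$. This can be done greedily, as $7k\le\frac{n}{10}$. Put
\[
D=\frac{600s^2}{n},\qquad r=\floor{\frac{n}{50D}}=\floor{\frac{n^2}{30000s^2}}.
\]
Then $r\ge1$ and $D\ge n^{1/3}$. Since $kn^2=s^3$, we also have $\frac{s}{60000}\le kr\le\frac{s}{30000}$. By Claim~\ref{cl:structure}, at most $\frac{n}{25}$ vertices lie in more than $D$ bad pairs. We never choose these vertices in what follows.

Choose $r$-sets $S_i\subseteq W_{x_i}$ for $1\le i\le k$, one vertex at a time, subject to two conditions: no $S_i$ contains a bad pair, and all chosen vertices together with $x_1,\dots,x_k$ are pairwise at distance at least $4$ on $C$. At each step there are at least
\[
\frac{n}{10}-\frac{n}{25}-rD-7k(r+1)\ge\frac{n}{50}
\]
choices. So the number of possible sequences $(S_1,\dots,S_k)$ is at least
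\[
\left(\frac{(n/50)^r}{r!}\right)^k\ge\left(\frac{n}{50r}\right)^{kr}\ge D^{kr}\ge n^{s/180000}.
\]
It remains to construct a different $\ell$-cycle from each sequence.

Start with $C$ and treat $i=1,\dots,k$ in turn. Write $x=x_i$. As $S_i$ has no bad pair, R\'edei's theorem gives an ordering $z_1,\dots,z_r$ of $S_i$ with
\[
x\to z_1\to z_2\to\dots\to z_r\to x^+.
\]
Delete $x$ from the current cycle, leaving a path from $x^+$ to $u_0=x^-$. For $j=1,\dots,r$, perform the following rotation. The free end $u_{j-1}$ is adjacent to $z_j$ by the definition of $\to$. Add the edge $u_{j-1}z_j$, and delete the path edge at $z_j$ on the side of $u_{j-1}$. This gives a path on the same vertices from $x^+$ to some $u_j\in\{z_j^-,z_j^+\}$. Finally, close the path with the edge $u_rx^+$. By the distance condition, $x$ and each $z_j$ still have their two original neighbors on the current cycle or path when they are treated. So all the steps are valid.

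After $k$ rounds we have a cycle $Z$ on $V(G)\setminus\{x_1,\dots,x_k\}$. The added edges are pairwise disjoint chords of $C$, and they allow us to read off each $S_i$. The chord at $x_i^-$ leads to $z_1$, the edge of $C$ at $z_1$ that is missing from $Z$ leads to $u_1$, the chord at $u_1$ leads to $z_2$, and so on. Hence different sequences give different cycles.
\end{proof}

The following construction shows that the exponent $s$ has the correct order.

\begin{lemma}\label{lem:upper}
$\mu(n,n-k)\le n^{32s}$.
\end{lemma}

\begin{proof}
Put $b=\lceil s^2/n\rceil$, $r=\floor{\frac{n-2s}{2b}}$, $m=rb$ and $w=n-2m$. Then
\[
b\le\frac{2s^2}{n},\qquad 2s\le w\le6s,\qquad kr\le\frac{kn^2}{2s^2}=\frac s2.
\]
Begin with the cycle $C=y_1x_1y_2x_2\dots y_mx_mu_1\dots u_wy_1$. For $0\le i\le r$, let $X_i=\{x_1,\dots,x_{ib}\}$ and $Y_i=\{y_1,\dots,y_{ib}\}$. Form $G$ by making all vertices outside $X_r$ pairwise adjacent and, for $1\le i<r$, joining every vertex of $X_{i+1}\setminus X_i$ to every vertex of $Y_i$. Then
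\[
e(G)\ge\binom{n-m}{2}+b^2\binom r2
=\frac{n^2+w^2}{4}-\frac{n-m}{2}-\frac{mb}{2}
\ge\frac{n^2}{4}+\frac{s^2-n}{2},
\]
so $G$ is hamiltonian and satisfies \eqref{eq1}.

Let $Z$ be an $(n-k)$-cycle and let $1\le i\le r$. The set $X_i$ is independent, and all but one of the edges meeting it have their other end in $Y_i$. Since $Z$ contains at least $ib-k$ vertices of $X_i$, it has at least $2ib-2k-1$ edges between $X_i$ and $Y_i$. As $|Y_i|=ib$, at most $2k+1$ other edges of $Z$ meet $Y_i$.

Now every chord of $C$ either joins $Y_i$ to a vertex outside $X_i$ for some $1\le i\le r$, or has both ends in $\{u_1,\dots,u_w\}$. So $Z$ contains at most $(2k+1)r+w\le\frac{15s}{2}$ chords of $C$. Hence $|Z\triangle C|\le15s+k\le16s$, and there are at most $n^{32s}$ choices for $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:true}]
Write $\phi=\ell(1-\ell/n)^{1/3}$, and first let $n$ be large.

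If $\ell\le(1-\varepsilon)n$, then $10^{-3}\ell\le\phi\le\ell$. The upper bound follows from $\mu(n,\ell)\le n^\ell$. The lower bound follows from Lemmas~\ref{lem:small} and~\ref{lem:middle}, since $(n/240)^{\ell-2}\ge n^{\ell/6}$.

If $\ell>(1-\varepsilon)n$, then $\phi=\frac{\ell s}{n}$ lies between $\frac s2$ and $s$. Lemmas~\ref{lem:many} and~\ref{lem:few} give the lower bound, and Lemma~\ref{lem:upper} gives the upper bound.

Only finitely many pairs $(n,\ell)$ remain. For each of them $\phi>0$, and $\mu(n,\ell)\ge3$ by Theorem~\ref{thm:hilton}. They are covered by decreasing $a$ and increasing $A$.
\end{proof}

\section{Remarks}

For large $n$, the lower bound in Theorem~\ref{thm:true} was proved under the weaker hypothesis $e(G)>\frac{n^2}{4}$, so it is a counting version of Bondy's theorem at its exact threshold. The graph $K_{n/2,n/2}$ shows that this inequality must be strict.

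Lemma~\ref{lem:small} and Theorem~\ref{thm:true} also show that, for large $n$, equality in Hilton's bound is possible only when $\ell=3$ or $\ell=n$.

We have not determined $\mu(n,\ell)$ exactly, and the constants $a$ and $A$ given by the proof are far apart. It would be interesting to know whether $\frac{\log\mu(n,n-1)}{n^{2/3}\log n}$ converges, and to find the limit if it does.

\end{document}
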